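\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title[Surfaces with $p_g=1$, $q=0$, $K^2=6$ and $7$-torsion]{A structure theorem for surfaces with $p_g=1$, $q=0$, $K^2=6$ and $7$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fatighenti constructed surfaces of general type with $p_g=1$, $q=0$, $K^2=6$ as free $\Z/7$ quotients of linear sections of $\Gr(2,7)$ and $\Gr(3,6)$. We prove a converse. A minimal surface with these invariants and $7$-torsion is such a quotient, unless the canonical image of its cover lies on a quadric of rank at most five and non-zero weight. The two Grassmannians give two distinct $8$-dimensional irreducible components of the moduli space. A construction with septic surfaces shows that the exception cannot be omitted.
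\end{abstract}

\maketitle

\section{Introduction}

Many complex surfaces of general type with small $p_g$ are free quotients of complete intersections in a key variety. Given such a construction, one wants to know whether the invariants and the torsion of a surface force it to arise in that way. The model result is Reid's treatment of Godeaux surfaces through the canonical ring of their torsion cover \cite{reid}. In high codimension there is no general structure theory for this ring, and the key variety has to be found on the surface itself.

In \cite{fat} Fatighenti obtained surfaces with $p_g=1$, $q=0$, $K^2=6$ as $\Z/7$ quotients of linear sections of $\Gr(2,7)$ and of $\Gr(3,6)$. Here the cover has codimension ten. He asked whether the two constructions belong to one family, and conjectured that the first gives an irreducible component of the moduli space. Borisov and Fatighenti \cite{bf} later found a free involution on a subfamily of the second. Both papers construct examples. We go in the opposite direction and recover the Grassmannian from an abstract surface.

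Let $X$ be a minimal surface of general type with $p_g=1$, $q=0$, $K^2=6$, and let $\sigma\in\Pic X$ have order $7$. Let $Y\to X$ be the associated \'etale cover, with group $G=\Z/7$. The canonical ring of $Y$ is
\[
R=\bigoplus_{n\ge0}R_n,\qquad R_n=\bigoplus_{i\in\Z/7}R_{n,i},\qquad R_{n,i}=H^0(X,nK+i\sigma).
\]
We call $i$ the \emph{weight} and put $W_i=R_{1,i}$. The \emph{quadrics} of $Y$ are the elements of the kernel of $\Sym^2R_1\to R_2$. We say that $(X,\sigma)$ is \emph{ordinary} if every non-zero quadric of weight $i\neq0$ has rank at least six, the rank of a three-term Pl\"ucker relation. Our main results are the following.

\begin{thm}[Prop.\ \ref{plucker}, Prop.\ \ref{iso}]\label{main}
If $(X,\sigma)$ is ordinary, the canonical model of $Y$ is equivariantly isomorphic to exactly one of the following:
\begin{itemize}
\item an invariant linear section of codimension $8$ of $\Gr(2,7)$, where $G$ acts on $\C^7$ with weights $0,1,\dots,6$;
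\item an invariant linear section of codimension $7$ of $\Gr(3,6)$, where $G$ acts on $\C^6$ with weights $1,\dots,6$.
\end{itemize}
The section is admissible in the sense of \S\ref{reps}, and $\pi_1(X)=\Z/7$.
\end{thm}

Nothing is assumed on the ampleness of $K$, on the canonical map of $Y$, or on the generators of $R$. Let $\M$ be the moduli space of minimal surfaces with $p_g=1$, $q=0$, $K^2=6$ and non-trivial $7$-torsion.

\begin{thm}[\S\ref{moduli}]\label{mod}
The quotients of admissible sections with at most rational double points form two disjoint open subsets $\M_{2,7}$ and $\M_{3,6}$ of $\M$. Each is irreducible and unirational of dimension $8$, and its general member is ordinary. Hence exactly two irreducible components of $\M$ contain an ordinary surface.
\end{thm}

So the two constructions of \cite{fat} lie in different irreducible components, and each fills a dense open subset of its component once the dihedral symmetry imposed there is dropped. Theorem \ref{main} is false without a hypothesis: in Appendix \ref{app} we construct surfaces in $\M$ whose cover is not a linear section of a Grassmannian. We have not decided whether $\M$ has a further component made up entirely of non-ordinary surfaces.

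The proof has two steps. A Chern class computation modulo $3$ forces a linear syzygy of a special shape, and with it a quadric of rank six. This quadric defines two sheaves of rank two, whose Euler characteristics decide between the two Grassmannians. Recovering a homogeneous variety from a bundle is Mukai's method \cite{mukai}. The link between syzygies of small rank, skew matrices and Grassmannians is also well known, see \cite{bothmer,ss}. No computer calculation is used.

\section{From Grassmannians to surfaces}

\subsection{Two representations of $\Z/7$}\label{reps}
We represent a point of $\Gr(2,7)$ by a matrix with columns $v_0,\dots,v_6\in\C^2$, and a point of $\Gr(3,6)$ by a matrix with columns $v_1,\dots,v_6\in\C^3$. The group $G$ acts on $v_i$ with weight $i$. The Pl\"ucker coordinates $x_I$ have the following weights.
\[
\begin{array}{c|ccccccc}
\text{weight}&0&1&2&3&4&5&6\\\hline
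&16&01&02&03&04&05&06\\
\Gr(2,7)&25&26&36&12&13&14&15\\
&34&35&45&46&56&23&24\\\hline
&124&125&126&136&146&156&123\\
\Gr(3,6)&356&134&135&145&236&246&256\\
&&456&234&235&245&345&346
\end{array}
\]
A linear section $T$ is \emph{admissible} if it is defined by
\begin{itemize}
\item one equation in each non-zero weight, with three non-zero coefficients;
\item binomial equations in weight zero (two for $\Gr(2,7)$, one for $\Gr(3,6)$) making the coordinates of weight zero non-zero multiples of each other.
\end{itemize}
Admissible sections are parametrised by a torus of dimension $14$, respectively $13$. They include the general examples of \cite{fat,bf}. Multiplying all indices by a unit of $\Z/7$ permutes them. By definition,
\begin{equation}\label{star}
\text{at a point of $T$, no weight has exactly one non-zero coordinate.}
\end{equation}
The fixed points of $G$ on the Grassmannian are the coordinate points, so $G$ acts freely on $T$.

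\subsection{Dimension and smoothness}
We say that a weight \emph{vanishes} at a point if all coordinates of that weight do.

\begin{lemma}\label{two}
At a point of an admissible section at most one weight vanishes.
\end{lemma}

\begin{proof}
Up to a unit we must exclude the pairs $(0,1)$, $(1,2)$, $(1,3)$, $(1,6)$. We use \eqref{star} throughout. Suppose first that the weights $0$ and $1$ vanish. We claim that $6$ vanishes too.

On $\Gr(2,7)$, consecutive vectors in the list $v_0,v_1,v_6,v_2,v_5,v_3,v_4$ are dependent. If $x_{06}\ne0$ we get in turn $v_1=0$, $x_{24}\ne0$, $x_{46}\ne0$, $x_{03}\neq0$, $x_{23}\ne0$, $v_5=0$. Then $x_{23}$ is alone in weight $5$. If $x_{15}x_{24}\ne0$, then $x_{12}x_{45}\ne0$ and $v_6=v_3=0$, so $x_{12}$ is alone in weight $3$.

On $\Gr(3,6)$ we have $x_{256}x_{346}=\pm x_{236}x_{456}\pm x_{246}x_{356}=0$. So if $6$ does not vanish, $v_1,v_2,v_3$ is a basis. Then $v_4\in\C v_1$ and $v_5=\alpha v_1+\beta v_2$. Thus $x_{146}=x_{245}=0$, hence $x_{236}=0$ and $v_6=\gamma v_2+\delta v_3$. Now $x_{145}=0$, $x_{235}=\pm\alpha$, $x_{136}=\pm\gamma$ and $0=x_{356}=\pm\alpha\gamma$, where we normalise $x_{123}=1$. So $\alpha=\gamma=0$, and $x_{123}$ is alone in weight $6$. The claim follows.

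Let $w\in\{2,3,4,5\}$ be the least non-vanishing weight. Two non-zero coordinates of weight $w$ form a monomial of a three-term Pl\"ucker relation. Another monomial of this relation is non-zero, and its factors have weights $w',w''\ne w$ with $w'+w''\equiv2w$. This is impossible for $w<w',w''\le5$.

For the other three pairs, we now know that all coordinates of weight zero are non-zero. On $\Gr(2,7)$ this gives $v_1,\dots,v_6\neq0$, and:
\begin{itemize}
\item[$(1,2)$] $x_{35}=x_{45}=0$ gives $x_{34}=0$;
\item[$(1,3)$] $x_{26}=x_{12}=0$ gives $x_{16}=0$;
\item[$(1,6)$] $v_0=0$ and $v_2\parallel v_4\parallel v_6$, so $x_{12}$ is alone in weight $3$.
\end{itemize}
On $\Gr(3,6)$, the vanishing of weight $1$ gives $v_5\in\langle v_1,v_2\rangle$, $v_3\in\langle v_1,v_4\rangle$, $v_4\in\langle v_5,v_6\rangle$, and:
\begin{itemize}
\item[$(1,2)$] $x_{126}=0$ gives $x_{124}=0$;
\item[$(1,3)$] $x_{145}=0$ gives $v_5\parallel v_1$, so $v_3,v_5,v_6\in\langle v_1,v_4\rangle$ and $x_{356}=0$;
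\item[$(1,6)$] $v_3\parallel v_1$, $v_5\parallel v_2$, $v_6\parallel v_4$, so $x_{145}$ is alone in weight $3$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{smooth}
Every admissible section $T\subset\PP^{12}$ is an arithmetically Gorenstein surface of degree $42$ with $\omega_T=\of_T(1)$. The general one is smooth. If $T$ has at most rational double points, then $T/G$ is the canonical model of a surface with $p_g=1$, $q=0$, $K^2=6$ and $\pi_1=\Z/7$.
\end{proposition}

\begin{proof}
By Lemma \ref{two}, the three linear forms of weights $0$ and $1$ have no common zero on $T$. So $T$ has the expected dimension, and the first statement follows by adjunction.

By generic smoothness it suffices to show that the total space of the family is smooth at each point $y\in T$. If a weight does not vanish at $y$, its equations are submersive in their own coefficients. If a weight $w$ vanishes, it is the only one. We must then show that no non-zero combination $h$ of the equations of weight $w$ has $dh=0$ at $y$. Differentiate $h$ with respect to the $v_i$. On $\Gr(2,7)$, $dh=0$ forces at least four $v_i$ to vanish, against \eqref{star}. On $\Gr(3,6)$ with $w=0$, it forces the $v_i$ to span at most a plane. With $w=1$ it makes $v_1,v_4,v_5$ pairwise dependent. Then $x_{146}=x_{245}=0$, so the weight $4$ vanishes as well, which is impossible.

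A smooth $T$ is simply connected by the Lefschetz theorem, and the case of rational double points follows by simultaneous resolution. The invariants of $T/G$ follow from $\chi(\of_T)=14$ and $K_T^2=42$.
\end{proof}

\subsection{The quadrics of weight one}
The quadrics of $T$ are the restrictions of those of the Grassmannian. In weight $1$ they are spanned by five three-term relations $Q_1,\dots,Q_5$. We list their monomials according to the decomposition
\[
q=q_{01}+q_{44}+q_{26}+q_{35}\in (W_0\otimes W_1)\oplus\Sym^2W_4\oplus(W_2\otimes W_6)\oplus(W_3\otimes W_5).
\]
{\small\[
\begin{array}{c|cccc|cccc}
&q_{01}&q_{44}&q_{26}&q_{35}&q_{01}&q_{44}&q_{26}&q_{35}\\\hline
Q_1&34\cdot26&&36\cdot24&46\cdot23&356\cdot134&&135\cdot346&136\cdot345\\
Q_2&25\cdot01&&02\cdot15&12\cdot05&356\cdot125&&135\cdot256&235\cdot156\\
Q_3&34\cdot01&04\cdot13&&03\cdot14&124\cdot456&146\cdot245&&145\cdot246\\
Q_4&16\cdot35&13\cdot56&36\cdot15&&&236\cdot245&234\cdot256&235\cdot246\\
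Q_5&&04\cdot56&45\cdot06&46\cdot05&&146\cdot236&126\cdot346&136\cdot246
\end{array}
\]}

\begin{lemma}\label{quadrics}
Up to a scalar, an admissible section has one quadric of weight $1$ with $q_{35}=0$. Its rank is $6$ for $\Gr(2,7)$ and at least $7$ for $\Gr(3,6)$. On a general admissible section, all non-zero quadrics of non-zero weight have rank at least $6$.
\end{lemma}

\begin{proof}
Two coordinates of the same non-zero weight are independent on $T$. The table then shows that $q\mapsto q_{26}$ and $q\mapsto q_{35}$ are surjective. The first kernel is spanned by $Q_3$, of rank $6$. For $\Gr(2,7)$ the second is spanned by $Q_4$, of rank $6$. For $\Gr(3,6)$ it is spanned by a combination of $Q_3,Q_4,Q_5$ with non-zero coefficients, which has $q_{01}\ne0$, $q_{44}\ne0$ and $\det q_{26}\ne0$.

For the last statement it is enough, by symmetry, to treat weight $1$. By the above, a non-zero quadric of rank at most $5$ has $q_{26}\neq0\ne q_{35}$. So it satisfies
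\[
\det q_{26}=\det q_{35}=0,\qquad q_{01}=0,\qquad \operatorname{rk}q_{44}\le1 .
\]
Fix the equations of $T$ of weights other than $1$ and $4$. The determinants are distinct irreducible quadrics in $\PP\langle Q_1,\dots,Q_5\rangle$, so they cut out a surface. For a general equation of weight $1$, the locus $q_{01}=0$ is a general plane through a fixed line. This line joins $Q_5$ to a combination of $Q_2$ and $Q_3$ for $\Gr(2,7)$, and to $Q_4$ for $\Gr(3,6)$. In both cases $\det q_{26}$ is not identically zero on it. So the plane meets the surface in finitely many points. None of them is a combination of $Q_1$ and $Q_2$ alone. Hence at each of them $q_{44}$ comes from a non-zero conic without square terms in the three coordinates of weight $4$. Such a conic is reduced, so it has rank $2$ modulo a general equation of weight $4$.
\end{proof}

\subsection{Moduli}\label{moduli}
\begin{proof}[Proof of Theorem \ref{mod}]
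Let $T$ be admissible with at most rational double points. Let $c$ be its codimension in the Grassmannian $\mathbb G$, which has dimension $c+2$ and index $c-1$. For $0\le i\le c$ we have
\[
H^{i+1}(T_{\mathbb G}(-i))^*=H^{c+1-i}(\Omega^1_{\mathbb G}(i-c+1))=0 .
\]
This is rigidity for $i=0$, Akizuki--Nakano vanishing for $0<i<c-1$, $h^{1,2}=0$ for $i=c-1$, and Bott's theorem for $i=c$. The Koszul complex gives $H^1(T_{\mathbb G}|_T)=0$, so $H^0(N_{T/\mathbb G})\to\operatorname{Ext}^1(\Omega^1_T,\of_T)$ is onto. (Similar computations appear in \cite{fat,bf}.) The invariant part of $H^0(N_{T/\mathbb G})$ is the tangent space to our parameter torus. Thus the family is complete at $T/G$, and $\M_{2,7}$ and $\M_{3,6}$ are open, irreducible and unirational.

Their dimension is at least $10\chi-2K^2=8$. The diagonal torus of $\mathrm{PGL}_7$, respectively $\mathrm{PGL}_6$, acts on the parameters. Its stabilisers embed in $\operatorname{Aut}T$, so they are finite. Hence the dimension is at most $14-6=8$, respectively $13-5=8$.

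Since $\pi_1=\Z/7$, the quotient determines $T$ with its action, up to an automorphism of $G$. By Lemma \ref{quadrics} the two families are therefore disjoint, and their general members are ordinary. The last assertion follows from Theorem \ref{main}, which is proved below.
\end{proof}

\section{From surfaces to Grassmannians}

Let $(X,\sigma)$ be as in the introduction. Let $S=\operatorname{Proj}R$ be the canonical model of $Y$, with $\of_S(1)=\omega_S$. A tree of rational curves has no free $G$-action. So $G$ acts freely on $S$, and $X_0=S/G$ is the canonical model of $X$.

\begin{lemma}
We have $q(Y)=0$. Hence $H^1(X,nK+i\sigma)=0$ for all $n$ and $i$, and
\[
\dim W_0=1,\qquad \dim W_i=2\ \ (i\ne0),\qquad \dim R_{2,i}=8,\qquad\dim R_{3,i}=20 .
\]
\end{lemma}

\begin{proof}
We have $K_Y^2=3\chi(\of_Y)$, while a minimal surface of maximal Albanese dimension has $K^2\ge4\chi$ \cite{pardini}. So if $q(Y)>0$, the Albanese map is a fibration over a curve of positive genus, with fibres of genus $g\ge2$. The slope inequality \cite{xiao} then gives $K_Y^2\ge(4-4/g)\chi(\of_Y)$, so $g\le4$. Since $q(X)=0$, the group $G$ fixes a point of the base. The fibre over it is pulled back from $X$, so $7$ divides $g-1$, a contradiction. The rest follows from Kawamata--Viehweg vanishing, duality and Riemann--Roch.
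\end{proof}

\subsection{A forced syzygy}
In this subsection $X$ need not be ordinary. Let $J=\{2,3,4,5,6\}$ and choose $0\ne\ell_j\in W_j$ for $j\in J$. Let $U$ have a basis $e_j$ of weights $j\in J$, and let $\partial$ be the Koszul differential with $\partial e_j=\ell_j$. In degree $3$ and weight $3$ we get a complex
\begin{equation}\label{koszul}
0\to(\W^3U)_3\to(\W^2U\otimes R_1)_3\to(U\otimes R_2)_3\to R_{3,3}\to0 .
\end{equation}
The only triple in $J$ with sum $3$ is $\{2,3,5\}$, and the only such pair is $\{4,6\}$. So the terms have dimensions $1,19,40,20$. Denote the homology by $A_3=0$, $A_2$, $A_1$, $A_0$.

A \emph{cycle} is an element $a=\sum_{j<k}a_{jk}e_je_k$ with $a_{jk}\in W_{3-j-k}$ and $\partial a=0$. The boundaries are the multiples of $\kappa=\partial(e_2e_3e_5)$. Put $\Omega=e_4e_6e_2e_3e_5$. Since $\partial(a\wedge a)=0$, we can write
\[
\tfrac12\,a\wedge a=t(a)\,\partial\Omega ,
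\]
where $t(a)$ is a rational section of $K$ such that all $t(a)\ell_j$ are regular. Thus $t(a)\in H^0(X,K+\Delta)$, where $\Delta$ is the greatest common divisor of the curves $\ell_j=0$ on $X$. From $a\wedge\kappa=\partial(a\wedge e_2e_3e_5)=a_{46}\,\partial\Omega$ we get
\begin{equation}\label{shift}
t(a+c\kappa)=t(a)+c\,a_{46},\qquad a_{46}\in W_0 .
\end{equation}

\begin{proposition}\label{syzygy}
For some choice of the $\ell_j$ there is a cycle $a\notin\C\kappa$ with $t(a)\in W_0$.
\end{proposition}

We need a local fact about Koszul homology.

\begin{lemma}\label{local}
Let $f_1,\dots,f_5\in\of=\of_{X_0,p}$ generate an ideal of finite colength $m\ge1$. Then $\dim H_1(f_1,\dots,f_5;\of)\ge m+2$, and equality implies $m=1$.
\end{lemma}

\begin{proof}
After a linear change of the $f_i$, the ring $B=\of/(f_1,\dots,f_4)$ has finite length. The Koszul complex of $f_1,\dots,f_4$ has Euler characteristic zero. Its homology consists of $B$, a $B$-module $H$, and $\operatorname{Ext}^2(B,\of)$. Since $\of$ is Gorenstein, $\dim H=2\dim B$. In the exact sequence
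\[
0\to H/f_5H\to H_1(f_1,\dots,f_5;\of)\to(0:_Bf_5)\to0
\]
the last term has dimension $m$. By Nakayama's lemma over the subring $\C[f_5]\subset B$ we have $\dim H/f_5H\ge2$. Equality forces $B=\C[f_5]$, hence $m=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{syzygy}]
There are only countably many irreducible curves of negative self-intersection on $X$. Fix $\ell_2$ vanishing along each of them to the least order occurring in $W_2$. Let $(\ell_3,\dots,\ell_6)$ vary in $P=\prod_{j=3}^6\PP(W_j)=(\PP^1)^4$.

\smallskip
\emph{Case 1: $K\cdot\Delta=0$ at all points of $P$.}
Then $H^0(K+\Delta)=W_0$, and the $\ell_j$ define a finite subscheme $Z\subset X_0$. We assume that $A_2=0$ at all points of $P$ and derive a contradiction.

Consider the Koszul complex of sheaves on $X_0$ whose global sections are \eqref{koszul}. Its terms are $\W^i\mathcal U\otimes\of((3-i)K+3\sigma)$ for $0\le i\le5$, where $\mathcal U=\bigoplus_{j\in J}\of(-j\sigma)$. They have no $H^1$. Since $\sum_{j\in J}j\equiv3+3$, Serre duality identifies the row of $H^2$'s with the dual of \eqref{koszul}, exchanging $i$ and $5-i$. The homology sheaves $\mathcal H_i$ are supported on $Z$. The hypercohomology spectral sequences therefore give exact sequences
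\[
A_1\to H^0(\mathcal H_1)\to A_2^*,\qquad A_2^*\to A_0\to H^0(\of_Z(3K+3\sigma)).
\]
Hence $h^0(\mathcal H_1)\le\dim A_1=2+\dim A_0\le2+\operatorname{length}Z$. By Lemma \ref{local}, $Z$ is empty or a single reduced point. It follows that
\begin{equation}\label{eval}
\text{every non-zero element of $A_0^*\subset R_{3,3}^*$ is evaluation at a point of $X$.}
\end{equation}

Now regard \eqref{koszul} as a complex of vector bundles on $P$. Here $U=\bigoplus U_j$ with $c_1(U_j)=-f_j$, where $f_2=0$ and $f_3,\dots,f_6$ are the point classes of the four factors. As $A_3=A_2=0$ everywhere, the cokernel $\mathcal A$ of the middle map is a bundle of rank $22$. Its class is $8U-2\W^2U+U_4U_6+U_2U_3U_5$. Using $1+f_j+f_k=(1+f_j)(1+f_k)(1-f_jf_k)$ we find
\[
c(\mathcal A^*)=(1+f_4+f_6)(1+f_3+f_5)\prod_{3\le j<k\le6}(1+2f_jf_k),\qquad c_4(\mathcal A^*)=12+8=20 .
\]
The map $\mathcal A\to R_{3,3}\otimes\of_P$ gives a section of $\mathcal A^*\otimes\of(1)$ on $P\times\PP^{19}$, where $\PP^{19}$ is the space of lines in $R_{3,3}^*$. The top Chern class of this bundle is represented by an integral $1$-cycle on the zero locus \cite[\S14.1]{fulton}. The push-forward of this cycle to $\PP^{19}$ has degree $c_4(\mathcal A^*)=20$. By \eqref{eval} it is supported on the image of $X$ under $|3K+3\sigma|$.

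By Reider's theorem \cite{reider} applied to $2K+3\sigma$, this linear system is free and embeds the complement of the $(-2)$-curves. Indeed the other exceptions in that theorem are ruled out by parity. So every curve in the image has degree $3K\cdot\Gamma$ for a curve $\Gamma\subset X$. This gives $3\mid20$, which is absurd.

\smallskip
\emph{Case 2: $d=K\cdot\Delta\ge1$ at some point of $P$.}
We work at this point. We first show that
\begin{equation}\label{poles}
\dim H^0(K+\Delta)/W_0\le h^1(\of_\Delta)\le d .
\end{equation}
The first inequality follows by restricting to $\Delta$ and using duality. For the second, we prove $h^1(\of_D)\le K\cdot D$ for $0<D\le\Delta$ by induction on $D$. The divisor of $\ell_2$ is nef and big, hence $1$-connected. It differs from $\Delta$ because $\sigma\neq0$. So the even number $D\cdot(K-D)$ is at least $2$, that is, $p_a(D)\le K\cdot D$. This settles the case $h^0(\of_D)=1$. Otherwise some non-zero section of $\of_D$ vanishes on a component. Let $D'$ be the largest subdivisor on which it vanishes, and put $D''=D-D'$. The section embeds $\of_{D''}$ in $\of_{D''}(-D')$ with finite cokernel. Thus $h^1(\of_D)\le h^1(\of_{D'})+h^1(\of_{D''})$, and \eqref{poles} follows.

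Put $L=K-\Delta$. On $X$ the image of $\mathcal U\to\of(K)$ is $\I_Z(L)$ with $Z$ finite, and the kernel $M$ is a bundle of rank $4$. The cycles are the sections of $N=(\W^2M)(K+3\sigma)$. Since $\det M=\of(\sigma-L)$, we have $N^*(K)=N(-\Delta)$. Riemann--Roch gives
\begin{align*}
h^0(N)+h^0(N(-\Delta))\ge\chi(N)&=12-\tfrac12(3K\cdot L+L^2)+2\operatorname{length}Z\\
&=2d+\tfrac12L\cdot\Delta+2\operatorname{length}Z\ \ge\ 2d+1 .
\end{align*}
A cycle vanishing on $\Delta$ has $t(a)\in W_0$. So we may assume $H^0(N(-\Delta))=\C\kappa$, and then $h^0(N)\ge2d$. By \eqref{shift} and \eqref{poles}, the condition $t(a)\in W_0$ amounts to at most $d$ quadratic equations on $H^0(N)/\C\kappa$. If $d\ge2$ this space has dimension at least $2d-1>d$, and there is a non-zero solution.

Finally let $d=1$. By the index theorem and parity, all components of $\Delta$ have negative self-intersection. By the choice of $\ell_2$, all of $W_2$ vanishes on $\Delta$. Keep $\ell_3,\dots,\ell_6$ fixed and let $\ell_2$ vary in $\PP(W_2)=\PP^1$. At a general point the common divisor is still $\Delta$, so $A_2\ne0$ by the inequality above. Hence the bundle $(\W^2U\otimes R_1)_3/(\W^3U)_3$ on $\PP^1$ has a line subbundle $\of(-n)$ consisting of cycles. On it, $a\mapsto t(a)\Omega$ defines a map
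\[
\of(-2n)\longrightarrow\det U\otimes\bigl(H^0(K+\Delta)/W_0\bigr),\qquad\det U=\of(-1).
\]
This map is regular everywhere, since $t(a)$ is a Pfaffian of $a$ divided by the fixed section $\ell_3$. By \eqref{poles} it is either zero or a section of $\of(2n-1)$. As $2n-1\neq0$, it vanishes somewhere.
\end{proof}

\subsection{A quadric of rank six}
From now on $(X,\sigma)$ is ordinary. Let $F$ be the fraction field of $R$, and let $\wedge$ be the determinant on $F^2$. A \emph{system} is a finite-dimensional $\C$-subspace $V=\bigoplus_{i\in\Z/7}V_i$ of $F^2$ which spans $F^2$ and satisfies $V_i\wedge V_j\subset W_{i+j}$. For example, take a skew matrix of rank two over $F$, with no zero row and with $(j,k)$ entry in $W_{w_j+w_k}$. It has the form $(s_j\wedge s_k)$, and the $s_j$ span a system in which $s_j$ has weight $w_j$.

Two vectors are \emph{parallel} if their wedge is zero. A system is \emph{proper} if no graded hyperplane of it consists of parallel vectors. This holds whenever it contains three pairwise non-parallel vectors of distinct weights.

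\begin{lemma}\label{A}
In a proper system of dimension at least $5$, two $\C$-independent homogeneous vectors are never parallel.
\end{lemma}

\begin{proof}
Otherwise there is a homogeneous $s$ such that $V^1=V\cap Fs$ has dimension at least $2$. By properness, so has a graded complement $V^2$. The pairing $V^1\times V^2\to R_1$ has no zero divisors. So for independent homogeneous $s_1,s_2\in V^1$ and $u_1,u_2\in V^2$, the expression
\[
(s_1\wedge u_1)(s_2\wedge u_2)-(s_1\wedge u_2)(s_2\wedge u_1)
\]
is a non-zero quadric of rank at most $4$. Its weight must be zero for all choices. One of $V^1,V^2$ has dimension at least $3$, and is therefore concentrated in a single weight. But then it embeds in some $W_i$, which is impossible.
\end{proof}

\begin{lemma}\label{B}
Let $s_1,s_2,s_3$ be pairwise non-parallel vectors of a system, of weights $w_1,w_2,w_3$. Suppose that $m,w_1,w_2,w_3$ are distinct and that $m+w_1=w_2+w_3\ne0$. If $0\ne s\in F^2$ satisfies $s\wedge s_i\in W_{m+w_i}$ for $i=1,2,3$, then $s\wedge s_1$ and $s_2\wedge s_3$ are linearly independent. In particular any two such vectors $s$ are proportional over $\C$.
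\end{lemma}

\begin{proof}
Otherwise the quadric $(s\wedge s_1)(s_2\wedge s_3)-(s\wedge s_2)(s_1\wedge s_3)+(s\wedge s_3)(s_1\wedge s_2)$ has non-zero weight and rank at most $5$. So it is zero in $\Sym^2R_1$. Its three terms lie in different summands $W_iW_j$. Hence all $s\wedge s_i$ vanish and $s=0$. The last statement follows from $\dim W_{m+w_1}=2$.
\end{proof}

\begin{proposition}\label{four}
After replacing $\sigma$ by a multiple, there is a system spanned by four pairwise non-parallel vectors of weights $0,1,3,6$.
\end{proposition}

\begin{proof}
Changing $\sigma$ multiplies all weights by a unit. By Lemma \ref{A} it suffices to find a proper system of dimension $5$ whose weights include a unit multiple of $\{0,1,3,6\}$. Take $a$ as in Proposition \ref{syzygy}. By \eqref{shift} we may assume that either $t(a)=0$, or $a_{46}=0$ and $t(a)\ne0$. The entry $a_{jk}$ has weight $w_j+w_k$, where $w_j=5-j$ runs through $3,2,1,0,6$.

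Suppose that $a_{46}=0$ and $t=t(a)\ne0$. Let $a_1$ be the sum of the terms of $a$ involving $e_4$ or $e_6$. Then $\frac12a_1\wedge a_1=t\,e_4e_6\wedge\kappa$ and $a_1\wedge\kappa=a\wedge\kappa=0$. So $a_1+\kappa-te_4e_6$ has rank two. It has no zero row, and its entries indexed by pairs in $\{2,3,5\}$ are non-zero. It gives the required system.

Suppose that $t(a)=0$, so that $a$ has rank two. If $a$ has no zero row, it defines a system with weights $3,2,1,0,6$. This system is proper, because a cycle of the form $e_j\wedge u$ is zero.

There remains the case in which some row $j$ of $a$ is zero. Define a skew matrix $b$ indexed by $(J\setminus\{j\})\cup\{\infty\}$ as follows. On $J\setminus\{j\}$ it is the Hodge dual of the $4\times4$ matrix $a$, and $b_{\infty k}=\ell_k$. Up to sign, the Pfaffians of $b$ are the Pfaffian of $a$ and the coefficients of $\partial a$. So $b$ has rank two. It gives independent vectors $s_k$ of weight $k+c$ and $s_\infty$ of weight $-c$, where $2c=j+4$.

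This system is proper. Indeed a graded hyperplane of parallel vectors contains three of the vectors $s_k$. Since $a\ne0$ it does not contain the fourth, say $s_r$. So it contains $s_\infty-\lambda s_r$ for some $\lambda\in\C$, and $\ell_k=\lambda b_{rk}$ for the three indices $k\ne r$. Then $a$ is a Koszul boundary, contrary to its choice. The weights are:
\[
\begin{array}{c|ccccc}
j&2&3&4&5&6\\\hline
&0,1,2,4,6&0,2,4,5,6&0,2,3,3,6&0,3,4,5,6&0,1,2,2,3
\end{array}
\]
Lemmas \ref{A} and \ref{B} exclude $j=4$ and $j=6$, because $3+6=0+2$ and $2+1=0+3$. For $j=2,3,5$ we multiply the weights by $6,4,2$ respectively.
\end{proof}

\subsection{The two Grassmannians}

\begin{proposition}\label{plucker}
For one of the two Grassmannians there are non-zero elements $x_I\in R_1$, with weights as in \S\ref{reps}, which satisfy the Pl\"ucker relations and such that any two of the same non-zero weight are independent.
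\end{proposition}

\begin{proof}
The statement is unaffected by replacing $\sigma$ by a multiple. Let $V$ be as in Proposition \ref{four}, with wedge matrix $x\in\W^2V^*\otimes R_1$. The Hodge dual of $x$ defines a second system $V'$. It is spanned by pairwise non-parallel vectors of weights $5-w$ for $w=0,1,3,6$, that is, $5,4,2,6$. Up to a character, $V'=V^*$.

\smallskip
\emph{Step 1: two sheaves of rank two.}
On $S$, let $\I$ be the image of the map $\alpha\colon V\otimes\of\to V^*\otimes\of(1)$ given by $x$. Let $E$ be its reflexive hull and $\bar E$ its saturation, so that $\I\subset E\subset\bar E$. Define $\alpha',\I',E',\bar E'$ in the same way from $V'$. Since $x$ is skew of rank two,
\[
\bar E=\mathcal{H}om(E,\of(1)),\qquad\ker\alpha\cong\bar E'(-1),\qquad \ker\alpha'\cong\bar E(-1).
\]
Let $D$ be the divisorial part of the zero scheme of $x$. Both $E$ and $E'$ have determinant $K_S-D$. Write $\chi_0=\chi/7$. Since $G$ acts freely, this is the Euler characteristic of each weight part of the cohomology of an equivariant sheaf. Serre duality and Riemann--Roch give
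\[
\chi(\bar E'(-1))=\chi(E'(1))=\chi(E')+K_S\cdot(K_S-D).
\]
As $\chi_0(V\otimes\of)=8$ and $K_S^2=42$, we obtain, using also the symmetry between $V$ and $V'$,
\[
\chi_0(\I)+\chi_0(E')=\chi_0(\I')+\chi_0(E)=2+\tfrac17K_S\cdot D .
\]
The quotients $E/\I$ and $E'/\I'$ have finite length, and $K_S$ is ample. So one of the following holds:
\begin{enumerate}
\item[(i)] $\chi_0(E)\ge2$ or $\chi_0(E')\ge2$;
\item[(ii)] $\chi_0(E)=\chi_0(E')=1$, $D=0$, $\I=\bar E$ and $\I'=\bar E'$.
\end{enumerate}
We view $V\subset H^0(E)\subset H^0(\bar E)$ inside $F^2$. Since $V$ generates $E$ in codimension one, $H^0(E)_i\wedge H^0(\bar E)_j\subset W_{i+j}$. In particular $H^0(E)$ is a proper system. By Lemma \ref{A}, or by the choice of $V$ if $H^0(E)=V$, its independent homogeneous vectors are non-parallel. Serre duality gives
\begin{equation}\label{rr}
\dim H^0(E)_{-m}+\dim H^0(\bar E)_m\ge\chi_0(E)\qquad\text{for all }m .
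\end{equation}
The same statements hold for $E'$.

\smallskip
\emph{Step 2: case \textup{(i)} gives $\Gr(2,7)$.}
Suppose that $\chi_0(E)\ge2$. Let $w_1,w_2,w_3$ be weights of $H^0(E)$, and let $m$ be as in Lemma \ref{B}. Then $\dim H^0(\bar E)_m\le1$, so $-m$ is a weight of $H^0(E)$ by \eqref{rr}. Starting from $0,1,3,6$, and writing $m$ first, the identities
\[
2+1=0+3,\qquad5+1=0+6,\qquad3+0=1+2
\]
produce the weights $5,2,4$ in turn. If instead $\chi_0(E')\ge2$, we start from $2,4,5,6$, and the identities
\[
0+6=2+4,\qquad6+0=2+4,\qquad4+2=0+6
\]
produce $0,1,3$. In both cases we get pairwise non-parallel vectors $s_0,\dots,s_6$, one of each weight. By Lemma \ref{B} the elements $x_{ij}=s_i\wedge s_j$ are as required.

\smallskip
\emph{Step 3: otherwise we get $\Gr(3,6)$.}
We may now assume that (ii) holds for every choice of $\sigma$ and $V$. By \eqref{rr}, $E'$ then has a non-zero section of weight $0$. This gives a system with weights $0,2,4,5,6$. Multiplying the weights by $4$ turns them into $0,1,2,6,3$. Take its part of weights $0,1,3,6$ as the new $V$. Now $E$ has a section $y\ne0$ of weight $2$. By \eqref{rr} again, the new $E'$ has a section $y'\ne0$ of weight $0$.

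We identify $\alpha'$ with $x\wedge\colon V^*\otimes\of\to\W^3V^*\otimes\of(1)$. Thus $y\in V^*\otimes R_1$ with $x\wedge y=0$, and $y'\in\W^3V^*\otimes R_1$. Since $\I'=\bar E'$, locally $y'=x\wedge u$ for a section $u$ of $V^*\otimes\of$. Since $\I=\bar E$, two choices of $u$ differ locally by a contraction $\iota_vx$, and $\iota_vx\wedge y=-y(v)\,x$. So $u\wedge y$ is a well-defined global section of $(\W^2V^*\otimes\of(1))/\of x$. As $H^1(\of_S)=0$, it lifts to some $\eta\in\W^2V^*\otimes R_1$. Adjoin two vectors $e,e'$ to $V^*$ and put
\[
\xi=y'+e\wedge x+\eta\wedge e'+e\wedge y\wedge e' .
\]
Locally $\eta=u\wedge y+\lambda x$, and then $\xi=(u+e+\lambda e')\wedge(x+y\wedge e')$. The second factor has square zero, so $\xi$ is decomposable.

Give the basis vectors of weights $0,1,3,6$ the labels $3,4,6,2$, and give $e,e'$ the labels $1,5$. Each coefficient of $y'$, $e\wedge x$ and $e\wedge y\wedge e'$ has weight equal to the sum of its labels. After averaging the lift over $G$, the same is true for $\eta\wedge e'$. So the coefficients $x_{ijk}$ of $\xi$ have the right weights.

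For fixed $i$, the skew matrix $(x_{ijk})_{j,k\ne i}$ has rank at most two, and its row $j$ has weight $j+4i$. Lemma \ref{A} for $V+\C y$ shows that all $x_{1jk}$ are non-zero. Lemma \ref{A} for $V'+\C y'$ shows the same for the triples in $\{2,3,4,6\}$. Hence for $i\in\{2,3,4,6\}$ the matrix $(x_{ijk})_{j,k}$ defines a proper system of dimension $5$. By Lemma \ref{A} its off-diagonal entries are non-zero. Every triple meets $\{2,3,4,6\}$, so all twenty $x_{ijk}$ are non-zero. Finally, two triples of the same non-zero weight share exactly one index $i$. Lemma \ref{B}, applied to the system of $(x_{ijk})_{j,k}$, shows that their coordinates are independent.
\end{proof}

\subsection{End of the proof}
The $x_I$ of Proposition \ref{plucker} span $R_1$, and the linear relations among them define an admissible section $T\subset\PP^{12}$. The canonical image $\Sigma$ of $Y$ lies in $T$.

\begin{proposition}\label{iso}
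The ring $R$ is the homogeneous coordinate ring of $T$.
\end{proposition}

\begin{proof}
The group $G$ acts freely on $\Sigma$, hence on an equivariant resolution $\widetilde\Sigma$. So $7$ divides $\chi(\of_{\widetilde\Sigma})$. Moreover $q(\widetilde\Sigma)\le q(Y)=0$. Therefore $\Sigma$ is a surface and $p_g(\widetilde\Sigma)\ne0$.

A non-zero $2$-form on $\widetilde\Sigma$ pulls back to an element of $R_1$, and ratios of elements of $R_1$ are rational functions on $\Sigma$. So every element of $R_1$ is the pull-back of a rational $2$-form on $\widetilde\Sigma$. Taking the trace shows that this form is regular. Thus $p_g(\widetilde\Sigma)=13$.

By Proposition \ref{smooth}, $\Sigma$ is an irreducible component of the Gorenstein surface $T$. We have inclusions
\[
H^0(\omega_{\widetilde\Sigma})\subset H^0(\omega_\Sigma)=\operatorname{Hom}(\of_\Sigma,\omega_T)\subset H^0(\of_T(1)),
\]
and both ends have dimension $13$. So the ideal of $\Sigma$ in $T$ annihilates all linear forms, and $T=\Sigma$ as schemes. The coordinate ring of $T$ therefore injects into $R$. It has the Hilbert function of a smooth linear section, which is a regular canonical surface with $p_g=13$ and $K^2=42$. This is also the Hilbert function of $R$, so the two rings are equal.
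\end{proof}

Hence $S=T$. Only one of the two Grassmannians occurs by Lemma \ref{quadrics}, and $\pi_1(X)=\Z/7$ by Proposition \ref{smooth}. This proves Theorem \ref{main}.

\appendix
\section{Septics with seven triple points}\label{app}

\begin{proposition}
There is a minimal surface with $p_g=1$, $q=0$, $K^2=6$ having an \'etale $\Z/7$ cover whose canonical model is not a linear section of $\Gr(2,7)$ or $\Gr(3,6)$.
\end{proposition}

\begin{proof}
Let $G$ act on the coordinates $x_0,\dots,x_3$ of $\PP^3$ with weights $0,1,2,3$. The orbit $Z$ of $p=(1,1,1,1)$ is cut out by $t^7=1$ on the twisted cubic $C=\{(1,t,t^2,t^3)\}$.

We first find an invariant septic $f=x_0^7+\cdots$ with multiplicity at least $3$ at $p$. The invariant monomials $x^m$ of degree $7$ have $w(m)=m_1+2m_2+3m_3\in\{0,7,14,21\}$. The septic $\sum c_mx^m$ has multiplicity at least $3$ at $p$ exactly when $\sum c_m\varphi(m)=0$ for all polynomials $\varphi$ of degree at most $2$ on the affine space $\sum m_i=7$. So it suffices to show that such a $\varphi$ is zero if it vanishes at all exponents with $w\neq0$. The exponents with $w=7$ realise all pairs $(m_2,m_3)$ with $m_2+m_3\le2$, so they lie on no conic. By symmetry the same holds for $w=14$. Hence $\varphi$ is a multiple of $(w-7)(w-14)$, and the exponent of $x_3^7$ forces $\varphi=0$.

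The restriction of $f$ to $C$ must be $(1-t^7)^3$. So its restriction to the line $x_1=x_2=0$ is $x_0^7-x_3^7$. Consider a general member of the net spanned by
\[
f,\qquad x_1(x_0x_2-x_1^2)^3,\qquad x_2(x_1x_3-x_2^2)^3 .
\]
The common zeros of the last two are $C$ and that line. The base locus of the net thus consists of $Z$ and seven points of the line. At the latter the general member is smooth, since it meets the line transversally. The cubic terms of the three generators at $p$ have no common non-trivial zero. By Bertini's theorem the general member has ordinary triple points at $Z$ and is smooth elsewhere. It misses the four fixed points of $G$.

Let $Y$ be its blow-up at $Z$, with exceptional plane cubics $E_i$. Then $K_Y=3H-\sum E_i$. Cubics cut out $Z$ scheme-theoretically, and $Z$ imposes independent conditions on them. So $|K_Y|$ is free, and
\[
K_Y^2=63-21=42,\qquad p_g(Y)=20-7=13,\qquad\chi(\of_Y)=21-7=14 .
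\]
The free quotient $Y/G$ is therefore minimal with $p_g=1$, $q=0$, $K^2=6$.

A quadric of $Y$ pulls back to a sextic on $\PP^3$ containing an irreducible septic, hence to zero. So all quadrics of $Y$ vanish on the image of $\PP^3\setminus Z$ in $\PP^{12}$, and this image contains fixed points of $G$. If the canonical model of $Y$ were a linear section of a Grassmannian, it would be cut out by these quadrics. This contradicts the freeness of the action.
\end{proof}

\end{document}
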